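# Direct CP violation in $D^0\to K^+K^-,\pi^+\pi^-$ from Cabibbo-favored decay rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard-model value of $\Delta\mathcal A_{CP}$ is set by the absorptive part of a penguin amplitude. We determine this part at the first nonvanishing order in $1/N_c$, keeping all intermediate states and using no model of meson scattering. In the $SU(3)$ limit it equals the absorptive part of the $W$-exchange amplitude, up to a single $b_1(1235)\pi$ cut that is bounded by unitarity. Cabibbo-favored and semileptonic rates then give the leading-order range $0.7\times10^{-3}\lesssim|\Delta\mathcal A_{CP}|\lesssim1.3\times10^{-3}$, with no assumed strong phase. We also derive a relation for the $\pi^+\pi^-$ asymmetry that needs only isospin.

## 1 Introduction

Singly Cabibbo-suppressed (SCS) $D^0$ decays proceed through $c\to d\bar du$ and $c\to s\bar su$. The two transitions carry the factors $\lambda_q=V_{cq}^*V_{uq}$, and their interference violates $CP$. For a final state $f$ we write

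$$A(D^0\to f)=\lambda_dA^d_f+\lambda_sA^s_f .$$

Since $\lambda_d+\lambda_s=-\lambda_b$ is small, the direct $CP$ asymmetry is

$$
\mathcal A_f=2\kappa\,\frac{\mathrm{Im}(A^s_fA^{d*}_f)}{|A^s_f-A^d_f|^2},\qquad
\kappa=\left|\frac{\lambda_b}{\lambda_s}\right|\sin\gamma\simeq6.5\times10^{-4}. \tag{1}
$$

For the difference of the direct asymmetries LHCb finds [1]

$$
\Delta\mathcal A_{CP}=\mathcal A_{K^+K^-}-\mathcal A_{\pi^+\pi^-}=(-1.57\pm0.29)\times10^{-3}. \tag{2}
$$

A prediction requires the penguin-to-tree ratio $P/T$, including its strong phase. Brod, Grossman, Kagan, and Zupan [2,3] inferred its size from $CP$-conserving data. They attributed the difference of the $K^+K^-$ and $\pi^+\pi^-$ rates to a broken penguin $P_{\rm break}\sim\epsilon_UP$, with $U$-spin breaking $\epsilon_U\sim0.2$, and assumed phases of order one. This gives an order-of-magnitude estimate. The later $U$-spin analysis [4] extracts the ratio from (2).

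Dynamical calculations mostly give smaller values. Light-cone sum rules for the current-current operators yield about $2\times10^{-4}$ [5]. The penguin operators can raise this number, but their phases are undetermined [6]. Dispersive analyses restricted to $\pi\pi$ and $K\bar K$ also fall short of (2) [7], while larger effects from rescattering or nearby resonances have been proposed in [8].

The work closest to ours is that of Cheng and Chiang [9]. They assumed that the long-distance penguin equals the $W$-exchange amplitude $E$, and obtained $|\Delta\mathcal A_{CP}|\approx1.4\times10^{-3}$. Wang [10] recovered this equality in a model with two-pseudoscalar intermediate states and $t$-channel vector exchange. Neither work establishes it in QCD or bounds its violation.

Here we derive

$$
\Delta\mathcal A_{CP}=-4\kappa\left[\mathrm{Im}\frac ET+\rho\right],\qquad |\rho|\le\frac{\xi}{3\sqrt2}, \tag{3}
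$$

where $\xi^2$ is the ratio of the factorized $D^0\to b_1^-\pi^+$ and $D^0\to\pi^-\pi^+$ rates. The bracket is of order $1/N_c$, and the terms omitted from it are of order $1/N_c^2$ and $m_s/N_c$. Both $|\mathrm{Im}(E/T)|$ and $\xi$ follow from $CP$-conserving data, so (3) limits $|\Delta\mathcal A_{CP}|$ from below as well as from above. It includes the four-pion channels $\rho\rho$ and $a_1\pi$, which contribute at the same order as $\pi\pi$.

## 2 A relation between penguin and exchange

We write the effective Hamiltonian as $\lambda_dH_d+\lambda_sH_s+{\rm h.c.}$, with

$$
H_q=\frac{G_F}{\sqrt2}\Big[C_1Q_1^{qq}+C_2Q_2^{qq}+\sum_{i=3}^6C_iQ_i+C_{8g}Q_{8g}\Big]. \tag{4}
$$

Here $Q_1^{qq'}=(\bar qc)_{V-A}(\bar uq')_{V-A}$, and $Q_2^{qq'}$ is its color-rearranged partner. The matrix elements $A_f^q=\langle f|H_q|D^0\rangle$ are scale and scheme independent. Cabibbo-favored (CF) decays are induced by $Q_{1,2}^{sd}$. Isospin is taken to be exact throughout, and $SU(3)$ is assumed until the end of this section.

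We use the standard large-$N_c$ rules [11], applied to charm decays in [12,13]:

- Mesons are narrow and form nonets.
- A connected strong amplitude with $n$ mesons is of order $N_c^{1-n/2}$ and is given by diagrams with a single quark loop.
- $C_1$ is of order one, and the other terms of (4) contribute at relative order $1/N_c$.
- The leading matrix elements of $Q_1$ factorize.

Let $r_{ij}$ be the member of a nonet $r$ with quark $i$ and antiquark $j$. Charge conjugation acts as $r_{ij}\to c_r\,r_{ji}$, with $c_r=\pm1$. The ground-state pseudoscalars are denoted by $M_{ij}$ and have $c_M=+1$. We work with $J=0$ states, normalized so that a squared decay amplitude is a partial width. The $S$-wave state $|M_{ij}M_{kl}\rangle$ is built from two creation operators and has unit norm when the mesons differ.

Through relative order $1/N_c$, the transition $c\to q\bar q'u$ takes a $D^0$ to the two-pseudoscalar state

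$$
T|M_{qu}M_{uq'}\rangle+C|M_{qq'}M_{uu}\rangle+E\sum_m|M_{qm}M_{mq'}\rangle+\delta_{qq'}P\sum_m|M_{um}M_{mu}\rangle . \tag{5}
$$

The ratios $C/T$, $E/T$, and $P/T$ are of order $1/N_c$. All other flavor structures, such as penguin annihilation and hairpin diagrams, are suppressed by a further power of $1/N_c$. We read off

$$A^s_{K^+K^-}=A^d_{\pi^+\pi^-}=T+E+P,\qquad A^d_{K^+K^-}=A^s_{\pi^+\pi^-}=P,$$

so that (1) gives

$$
\Delta\mathcal A_{CP}=-4\kappa\,\mathrm{Im}\frac{P}{T+E}=-4\kappa\left[\mathrm{Im}\frac PT+\mathcal O(N_c^{-2})\right]. \tag{6}
$$

Imaginary parts are fixed by unitarity. With time-reversal phase conventions the strong $S$ matrix, $S=1+2it$, is symmetric. The amplitudes of each Hamiltonian, stripped of CKM factors, obey $A=SA^*$ [13,14], that is,

$$
\mathrm{Im}A_f=\sum_g t_{fg}A_g^* . \tag{7}
$$

The sum runs over all open channels with $J^P=0^+$.

For a channel of $n$ mesons, $A_g/T$ is of order $N_c^{1-n/2}$ and $t_{fg}$ is of order $N_c^{-n/2}$. Its contribution to $\mathrm{Im}A_f/T$ is therefore of order $N_c^{1-n}$. Replacing a meson by a glueball costs another power of $1/N_c$. A single narrow meson gives no absorptive part unless it is degenerate with the $D^0$, which we exclude.

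At order $1/N_c$ we thus need only the two-meson states $g=r_{qu}e_{uq'}$, with their real, factorized amplitudes $F_g$. The recoiling meson $r$ contains the spectator, and $e$ is emitted by the weak current. The label $g$ includes the partial wave. The penguin and dipole operators contribute only to $\mathrm{Re}P$ at this order.

Four mesons can be attached to one quark loop in six cyclic orders. These pair up when the two final pseudoscalars are projected on the $S$ wave. The most general two-pseudoscalar component of $t$ at order $1/N_c$ is therefore

$$
t\,|r_{ij}e_{kl}\rangle=\alpha_g\,\delta_{jk}\sum_m|M_{im}M_{ml}\rangle+\alpha'_g\,\delta_{li}\sum_m|M_{km}M_{mj}\rangle+\beta_g|M_{il}M_{kj}\rangle . \tag{8}
$$

The three coefficients contain all meson exchanges in the $s$, $t$, and $u$ channels. We do not need their values.

Charge conjugation reverses the orientation of the loop, a familiar property of ordered amplitudes [15]. It leaves momenta and helicities unchanged. Applying it to (8) gives, with $c_g\equiv c_rc_e$,

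$$
c_g\,t\,|r_{ji}e_{lk}\rangle=\alpha_g\,\delta_{jk}\sum_m|M_{lm}M_{mi}\rangle+\alpha'_g\,\delta_{li}\sum_m|M_{jm}M_{mk}\rangle+\beta_g|M_{jk}M_{li}\rangle .
$$

We can also evaluate the left side by substituting $i\leftrightarrow j$ and $k\leftrightarrow l$ in (8). Comparing the two expressions, we find

$$
\alpha'_g=c_g\alpha_g,\qquad\beta_g=c_g\beta_g . \tag{9}
$$

Now set $(i,j,k,l)=(q,u,u,q')$ in (8), insert the result in (7), and match to (5). This yields

$$
\mathrm{Im}T=0,\qquad\mathrm{Im}C=\sum_g\beta_gF_g,\qquad\mathrm{Im}E=\sum_g\alpha_gF_g,\qquad\mathrm{Im}P=\sum_gc_g\alpha_gF_g . \tag{10}
$$

Channels with $c_g=+1$ contribute equally to $P$ and $E$, and channels with $c_g=-1$ contribute with opposite signs. So $\mathrm{Im}P=\mathrm{Im}E$ is not a general property of QCD. It is useful in charm decays because almost no channel with $c_g=-1$ is open.

To see this, consider the nonstrange channels, which have the lowest thresholds. We identify the large-$N_c$ spectrum with the established $q\bar q$ nonets.¹ In the isospin limit the current creates only $0^{-+}$, $1^{--}$, and $1^{++}$ mesons. If one meson of a $0^+$ pair is a pseudoscalar, the other must have $J^P=0^-,1^+,2^-,\dots$. There are three cases with $c_g=-1$.

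1. If $e=\pi$, then $r$ must belong to this series, have $c_r=-1$, and be lighter than 1.73 GeV. The only such meson is the $b_1(1235)$.
2. If $e=\rho$, then $r$ must have $c_r=+1$ and be lighter than 1.09 GeV. This leaves the pion, which parity forbids.
3. If $e$ is heavier, then $r$ must be a pion. Now $c_g=-1$ requires $e$ to be a vector meson, which parity again forbids.

The remaining open channels, among them $\pi\pi$, $\rho\rho$, $a_1\pi$, and $\pi(1300)\pi$, cancel in the difference:

$$
\mathrm{Im}P-\mathrm{Im}E=-2\alpha_bF_b,\qquad b\equiv b_1^-\pi^+ . \tag{11}
$$

The coefficient $\alpha_b$ is strongly restricted, because it connects many flavor channels at once. Take $n_f$ degenerate flavors, fix two of them, $x\neq y$, and let $r$ be the $b_1$ nonet. The states

$$
|u\rangle=\frac1{\sqrt{2n_f}}\sum_l\big(|r_{xl}M_{ly}\rangle-|r_{ly}M_{xl}\rangle\big),\qquad
|v\rangle=\frac1{\sqrt{n_f}}\sum_m|M_{xm}M_{my}\rangle
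$$

are orthonormal. By (9) we have $\alpha_b'=-\alpha_b$ and $\beta_b=0$, so (8) gives $\langle v|S|u\rangle=2i\sqrt2\,n_f\,\alpha_b$. The modulus of this matrix element cannot exceed one. Hence

$$
|2\alpha_b|\le\frac1{\sqrt2\,n_f}. \tag{12}
$$

Equations (6), (11), and (12) with $n_f=3$ establish (3), with $\rho=-2\alpha_bF_b/T$ and $\xi=|F_b/T|$.

Part of this cancellation holds exactly. The difference $A^d_{K^+K^-}-A^d_{K^0\bar K^0}$, which equals $P-E$ in (5), is an amplitude into an isovector $0^{++}$ state. This state has odd $G$ parity. Channels with two, four, or six pions therefore drop out of its unitarity relation for any $N_c$ and $m_s$.

For the $\pi^+\pi^-$ mode we can dispense with $SU(3)$ altogether. The coefficients in (8) then depend on which quark lines are strange, but they do not distinguish $u$ from $d$. Let $\pi^0$ and $\eta_q$ be $(u\bar u\mp d\bar d)/\sqrt2$. The states $|M_{uu}M_{uu}\rangle$, $|M_{dd}M_{dd}\rangle$, and $|M_{dd}M_{uu}\rangle$ contain $\pi^0\eta_q$ with coefficients $+1$, $-1$, and $0$.

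The channels $r_{su}e_{us}$ produced by $H_s$ reach $\pi^+\pi^-$ and $\pi^0\eta_q$ only through the $\alpha'$ term, with $m=d$ and $m=u$ respectively. The channels produced by $H_d$ reach $\pi^0\eta_q$ with the coefficient $\alpha'_g-\alpha_g$. All quark lines are nonstrange in the latter case, so (9) applies. Thus

$$
\mathrm{Im}A^s_{\pi^0\eta_q}=\mathrm{Im}A^s_{\pi^+\pi^-},\qquad\mathrm{Im}A^d_{\pi^0\eta_q}=-2\alpha_bF_b .
$$

Let $\hat A_f=A_f^d-A_f^s$ be the amplitude that determines the rate. Equation (1), together with (12) for $n_f=2$, gives

$$
\mathcal A_{\pi^+\pi^-}=2\kappa\left[-\mathrm{Im}\frac{\hat A_{\pi^0\eta_q}}{\hat A_{\pi^+\pi^-}}+\rho'+\mathcal O(N_c^{-2})\right],\qquad|\rho'|\le\frac{\xi}{2\sqrt2}. \tag{13}
$$

This holds to all orders in $m_s$.

Equation (13) also fixes the role of the broken penguin. If $P_s$ and $P_d$ are the $s$- and $d$-loop penguins for nonstrange final states, and $P_{\rm break}=P_s-P_d$, then $\hat A_{\pi^0\eta_q}=-(E+P_{\rm break})$. In place of the scaling $P\sim P_{\rm break}/\epsilon_U$ of [2,3] we obtain

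$$\mathrm{Im}P_s=\mathrm{Im}(E+P_{\rm break})+\rho'T .$$

¹ We adopt the usual view that the light scalars do not survive as $q\bar q$ states at large $N_c$ [16]. If the $a_0(980)$ did, the factorized $a_0^-\rho^+$ rate would be added to the $b_1^-\pi^+$ rate in $\xi^2$. The same applies to an unobserved $2^{--}$ meson near 1.7 GeV, which would be produced at threshold in a $D$ wave.

## 3 A quantitative picture

The ratio $E/T$ can be extracted from CF rates, as in [9]. We give the short calculation in full. Including the $D^+$ mode that follows by isospin, the amplitudes are

$$
\begin{gathered}
A_{K^-\pi^+}=T+E,\qquad\sqrt2A_{\bar K^0\pi^0}=C-E,\qquad A_{\bar K^0\pi^+}=T+C,\\
\sqrt2A_{\bar K^0\eta_q}=C+E,\qquad A_{\bar K^0\eta_s}=E .
\end{gathered} \tag{14}
$$

We use $\eta=\eta_q\cos\phi-\eta_s\sin\phi$ and $\eta'=\eta_q\sin\phi+\eta_s\cos\phi$, where $\eta_s=s\bar s$ [17], and take $\phi=(40\pm2)^\circ$.

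The table lists the data [18]. We add the $K_S$ and $K_L$ modes, which removes the interference with the doubly Cabibbo-suppressed amplitude. The last column is ${\rm Br}/(\tau p)$, normalized to $K^-\pi^+$, with $\tau_{D^0}/\tau_{D^+}=0.397$.

| Mode | Br (%) | $p$ (MeV) | $\lvert A\rvert^2$ |
|---|---|---|---|
| $D^0\to K^-\pi^+$ | $3.95\pm0.03$ | 861 | 1 |
| $D^0\to\bar K^0\pi^0$ | $2.22\pm0.04$ | 860 | 0.563 |
| $D^0\to\bar K^0\eta$ | $0.94\pm0.02$ | 772 | 0.265 |
| $D^0\to\bar K^0\eta'$ | $1.76\pm0.05$ | 565 | 0.679 |
| $D^+\to\bar K^0\pi^+$ | $3.02\pm0.06$ | 863 | 0.303 |

Only ratios matter here, so we choose the overall phase such that $C-E=-1.061$. The three $K\pi$ rates then give $T+E=0.859\pm0.512\,i$. With $z=E/(C-E)$, the sum of the $\eta$ and $\eta'$ rates and the $\eta$ rate alone give

$$
\tfrac12+2\,\mathrm{Re}\,z+3|z|^2=0.839,\qquad
\left|\frac{\cos\phi}{\sqrt2}+(\sqrt2\cos\phi-\sin\phi)\,z\right|^2=0.236 .
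$$

These equations are linear in $\mathrm{Re}\,z$ and $|z|^2$. Their solution is $z=-0.229\pm0.462\,i$.

Up to overall complex conjugation, we find $E=0.242+0.490\,i$ and $|C|=0.95$. The tree amplitude is either $T=0.616-1.002\,i$ or $T=0.616+0.022\,i$. Factorization predicts $|T|\simeq1.0$–$1.2$ in these units for $C_1=1.0$–$1.2$, and selects the first solution, which has $|T|=1.18$. (The second has $|T|<|C|$ and would double the first term in (3).) Therefore

$$
\frac ET=-0.25\pm0.39\,i,\qquad\frac CT=-0.72\mp0.37\,i . \tag{15}
$$

The error on $|\mathrm{Im}(E/T)|$ is about $0.03$ and comes mainly from $\phi$. The model of [10] also predicts $\mathrm{Im}C=-2\,\mathrm{Im}E$. This does not follow from (10), and the data do not support it.

The parameter $\xi$ follows from semileptonic decays. For $m_\pi\to0$, the factorized rate for $D^0\to r^-\pi^+$ is a universal multiple of $d\Gamma(D^0\to r^-e^+\nu)/dq^2$ at $q^2=0$ [19]. For the pion, $f_+(0)|V_{cd}|=0.143$ [20] gives $d{\rm Br}/dq^2=1.85\times10^{-3}\,{\rm GeV}^{-2}$ at this point.

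For the $b_1$ we use the BESIII result [21]

$${\rm Br}(D^0\to b_1^-e^+\nu)\,{\rm Br}(b_1^-\to\omega\pi^-)=(0.72\pm0.20)\times10^{-4}.$$

We set ${\rm Br}(b_1\to\omega\pi)=1$ and assume a spectrum proportional to $p^3$, where $p$ is the recoil momentum. A flatter spectrum would reduce $\xi$. Since $\int dq^2\,[p(q^2)/p(0)]^3=0.159\,{\rm GeV}^2$, the value at $q^2=0$ is $4.5\times10^{-4}\,{\rm GeV}^{-2}$. Hence $\xi=0.50\pm0.07$, and $|\rho|\le0.12$ for the central value.

Inserting these numbers in (3), we arrive at our main result,

$$
|\Delta\mathcal A_{CP}|=\big(1.02\pm0.08_{\,E/T}\pm0.31_{\,b_1\pi}\big)\times10^{-3}\qquad\text{(leading order)}. \tag{16}
$$

The second uncertainty is the full interval allowed by (12) for $\xi=0.5$. No charm $CP$ asymmetry has been used as input. The upper end of (16) is within one standard deviation of (2). The lower end is about three times the sum-rule estimate [5], so at this order an asymmetry of $2\times10^{-4}$ is incompatible with the CF rates.

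Rates do not fix the sign in (15). The elastic $I=3/2$ $K\pi$ phase shift is negative [22]. If the phase of $(T+C)/T$ shares this sign, then $\mathrm{Im}(E/T)>0$ and $\Delta\mathcal A_{CP}<0$, as observed. This is only an indication, since inelastic channels also contribute to $\mathrm{Im}C$.

Equation (16) does not include higher orders in $1/N_c$, and we have no bound on them. They may be sizable: $|C/T|\simeq0.8$, and some scalar resonances lie within about one width of $m_D$.

We can test the sensitivity to repeated rescattering in a class of models. Suppose that $A=\Omega F$, where $\Omega$ is any unitary, charge-conjugation invariant matrix such that $\Omega-1$ has the flavor structure (8). Steps (9)–(12) then apply to the complex amplitudes. The condition $|\langle v|\Omega|u\rangle|\le1$ gives $|P-E|\le\sqrt2\,\xi|T|/3$. With $|\mathrm{Im}[E/(T+E)]|=0.545$ and $|T/(T+E)|=1.18$, the unexpanded form of (6) yields

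$$|\Delta\mathcal A_{CP}|=(1.4\pm0.7)\times10^{-3}.$$

The center of this interval is the value of [9], and its lower end coincides with that of (16).

$SU(3)$ breaking is the other limitation. It could be enhanced in the $\pi^+\pi^-$ mode, because the $K^*\bar K^*$ and $K_1\bar K$ thresholds lie just below $m_D$. Moreover, the individual asymmetries depart from $\mathcal A_{K^+K^-}=-\mathcal A_{\pi^+\pi^-}$ by $2.7\sigma$ [23], which (3) does not explain.

Equation (13) is free of this limitation. Orthogonality of the $\eta$–$\eta'$ mixing implies

$$|\hat A_{\pi^0\eta_q}|^2\le|\hat A_{\pi^0\eta}|^2+|\hat A_{\pi^0\eta'}|^2 .$$

The branching ratios to $\pi^0\eta$, $\pi^0\eta'$, and $\pi^+\pi^-$ are $(0.63,\,0.92,\,1.45)\times10^{-3}$, with momenta $(846,\,678,\,922)$ MeV [18]. After dividing out phase space, we find $|\hat A_{\pi^0\eta_q}/\hat A_{\pi^+\pi^-}|\le1.16$. At leading order in $1/N_c$, therefore,

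$$
|\mathcal A_{\pi^+\pi^-}|\lesssim2\kappa\,(1.16+0.18)=1.7\times10^{-3}, \tag{17}
$$

however large $U$-spin breaking may be. The measured value, $(2.32\pm0.61)\times10^{-3}$ [23], lies one standard deviation above this limit, so a more precise measurement will test it.
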